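\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\def\x{{\bf x}}
\def\s{{\bf s}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\CT}{CT}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Alon -- Tarsi numbers of products with arbitrary cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrov and Gordeev proved that if a graph $G$ with even degrees has a
non-zero almost central coefficient in its graph polynomial, then the
central coefficient for $G\square C_{2k}$ is non-zero. We determine, for
every graph $G$, exactly how close to the center the non-zero coefficients
for $G\square C_{2k}$ can be, and we prove a sharp counterpart for odd
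cycles. It follows that the Alon--Tarsi number of a Cartesian product of $n$
cycles is $n+1$ if one of the cycles is even and $n+2$ otherwise. The result
for even cycles extends to all bipartite graphs under an additional
restriction, and we show that it fails without one.
\end{abstract}

\section{Introduction}

For variables $\x=(x_1,\ldots,x_n)$ and $\tau\in\mathbb Z^n$ we write
$\x^\tau=\prod x_i^{\tau_i}$ and $|\tau|=\sum\tau_i$. The symbol
$[\x^\tau]f$ stands for the coefficient of $\x^\tau$ in $f$.

\begin{theorem}[Combinatorial Nullstellensatz \cite{Alon}]
Let $f$ be a polynomial of degree $|\tau|$ over a field, with
$[\x^\tau]f\ne0$. If $A_1,\ldots,A_n$ are subsets of the field and
$|A_i|>\tau_i$, then $f$ does not vanish identically on
$A_1\times\ldots\times A_n$.
\end{theorem}

Our graphs may have multiple edges, but no loops. The \emph{graph
polynomial} of $G=(V,E)$, defined up to a sign, is
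\[
F_G(\x)=\prod_{vw\in E}(x_v-x_w).
\]
If $[\x^\tau]F_G\ne0$, then $G$ is $(\tau+1)$-choosable: it can be properly
colored from any lists of sizes $\tau_v+1$. This is the method of Alon and
Tarsi \cite{AT}. The \emph{Alon--Tarsi number} $\AT(G)$ is the least value
of $1+\max_v\tau_v$ over all such $\tau$. It is an upper bound for the list
chromatic number $\ch(G)$.

The Cartesian product $G\square H$ has vertex set $V(G)\times V(H)$. It
consists of a copy of $G$ on each \emph{layer} $V(G)\times\{u\}$ and a copy
of $H$ on each set $\{v\}\times V(H)$. Its chromatic number is the larger of
the chromatic numbers of the factors \cite{Sabidussi}. For list colorings,
Borowiecki, Jendrol, Kr\'al and Mi\v skuf \cite{BJKM} proved that
$\ch(G\square H)\leqslant\ch(G)+\col(H)-1$, where $\col(H)$ is the
degeneracy of $H$ plus one. Kaul and Mudrock \cite{KM} showed that the
product of an odd cycle and a path has Alon--Tarsi number $3$. Li, Shao,
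Petrov and Gordeev \cite{LSPG} found that $\AT(C_m\square C_n)$ is $4$ when
$mn$ is odd and $3$ otherwise.

Our starting point is a general theorem of Petrov and Gordeev. In their
terminology, $[\x^\tau]F_G$ is \emph{central} if $\tau_v=\deg(v)/2$ for
every $v$, and \emph{almost central} if $|\tau_v-\deg(v)/2|\leqslant1$ for
every $v$.

\begin{theorem}[\cite{PG}]\label{thm-PG}
If all degrees in $G$ are even and some almost central coefficient of $F_G$
is non-zero, then the central coefficient of $F_{G\square C_{2k}}$ is
non-zero.
\end{theorem}

Let $c\colon V\to\mathbb Z_{\geqslant0}$. We say that $G$ is
\emph{$c$-balanced} if $[\x^\tau]F_G\ne0$ for some $\tau$ with
\begin{equation}\label{box}
\deg(v)-c(v)\leqslant\tau_v\leqslant c(v)\qquad\text{for all }v.
\end{equation}
For an orientation with outdegrees $\tau$, this says that $c$ bounds both
the outdegrees and the indegrees. A $c$-balanced graph is
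$(c+1)$-choosable. Let $\AT^\pm(G)$ be the least constant $k$ for which $G$
is $(k-1)$-balanced, so that
$\ch(G)\leqslant\AT(G)\leqslant\AT^\pm(G)$.

We extend $c$ to $G\square H$ by $c(v,u)=c(v)$. By \eqref{box}, the product
can be $c$-balanced only if
\begin{equation}\label{necessary}
2c(v)\geqslant\deg_G(v)+\Delta(H)\qquad\text{for all }v.
\end{equation}
Here is our main theorem.

\begin{theorem}\label{thm-main}
Let $G$ be any graph, and let $2c\geqslant\deg_G+2$.
\begin{enumerate}
\item[(a)] $G\square C_{2k}$ is $c$-balanced if and only if $G$ is
$c$-balanced.
\item[(b)] If $G$ is $c$-balanced, then $G\square C_{2k+1}$ is
$(c+1)$-balanced.
\end{enumerate}
In particular,
\begin{equation}\label{formula}
\AT^\pm(G\square C_{2k})=
\max\left(\AT^\pm(G),\ \left\lceil\frac{\Delta(G)}2\right\rceil+2\right),
\end{equation}
and $\AT^\pm(G\square C_{2k+1})$ is equal to this number or exceeds it by
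one.
\end{theorem}

Theorem \ref{thm-PG} is the ``if'' part of (a) for $c=\deg_G/2+1$. For the
same $c$, Theorem \ref{thm-main} shows that the hypothesis of
Theorem \ref{thm-PG} is preserved under multiplication by a cycle of any
length. This settles the case of tori.

\begin{theorem}\label{thm-tori}
For all $n\geqslant1$ and $m_1,\ldots,m_n\geqslant3$,
\[
\AT(C_{m_1}\square\ldots\square C_{m_n})=
\begin{cases}
n+1,&\text{if some $m_i$ is even},\\
n+2,&\text{if all $m_i$ are odd}.
\end{cases}
\]
\end{theorem}

The first case was obtained in \cite{PG} when the odd lengths $2k_i+1$
satisfy $\sum1/k_i\leqslant1$, a condition which already fails for
$C_3\square C_3\square C_4$. In Section \ref{sec-cycle} we show that $c+1$
cannot be replaced by $c$ in (b), and that \eqref{formula} is false for
$\AT$ in place of $\AT^\pm$, even as an upper bound.

One would like part (a) to hold for every bipartite graph $H$ in place of
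$C_{2k}$, under the sole condition \eqref{necessary}. The next theorem shows
that this is true for a family containing even cycles, hypercubes and
permutohedra, that it is true for every bipartite $H$ when $c$ is larger
(take $\ell=0$), and that it is false in general.

\begin{theorem}\label{thm-other}
\leavevmode
\begin{enumerate}
\item[(a)] Let $H$ be the Cayley graph of a finite Coxeter group with
respect to its simple reflections. If $G$ is $c$-balanced and
\eqref{necessary} holds, then $G\square H$ is $c$-balanced.
\item[(b)] Let $V(H)$ be split into two parts, each inducing a forest of
maximum degree at most $\ell$. If $G$ is $c$-balanced and
$2c\geqslant\deg_G+|E(H)|$, then $G\square H$ is $(c+\ell)$-balanced.
\item[(c)] There are a simple $4$-regular bipartite graph $H$ and a simple
graph $G$ with even degrees such that, for $c=\deg_G/2+2$, the graph $G$ is
$c$-balanced and $G\square H$ is not.
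\end{enumerate}
\end{theorem}

We do not know whether $|E(H)|$ in (b) can be replaced by a function of
$\Delta(H)$.

\section{Coefficients under doubling and merging}

Consider the polynomial and the monomial ideal
\[
\Phi_G=\prod_{vw\in E}(x_vy_w-x_wy_v),\qquad
I_c=\left(x_v^{c(v)+1},\,y_v^{c(v)+1}:\ v\in V\right)
\]
over $\mathbb R$. The coefficient of
$\prod x_v^{\tau_v}y_v^{\deg(v)-\tau_v}$ in $\Phi_G$ is $[\x^\tau]F_G$.
Hence $G$ is $c$-balanced if and only if $\Phi_G\notin I_c$. In particular,
a subgraph of a $c$-balanced graph is $c$-balanced. Exchanging all $x_v$
with $y_v$ gives
\begin{equation}\label{symmetry}
[\x^{\deg-\tau}]F_G=(-1)^{|E|}[\x^\tau]F_G.
\end{equation}

In \cite{PG} this symmetry makes a transfer matrix symmetric or
skew-symmetric, and it makes the central coefficient of $F_G^2$ a sum of
squares up to a sign. Our first lemma develops the latter observation. It is
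an instance of reflection positivity.

\begin{lemma}[Doubling]\label{lem-double}
Let $G$ be $c$-balanced. Take a disjoint copy $G'$ of $G$ and join each
vertex $v$ to its copy $v'$ by at most $2c(v)-\deg_G(v)$ edges. The
resulting graph is $c$-balanced, where $c(v')=c(v)$.
\end{lemma}

\begin{proof}
We may assume that there are exactly $m_v=2c(v)-\deg_G(v)$ edges $vv'$. Put
$a_\tau=[\x^\tau]F_G$, and consider the coefficient of $\x^c(\x')^c$ in
\[
F_G(\x)F_G(\x')\prod_v(x_v-x'_v)^{m_v}.
\]
If we choose $\x^\tau$ in the first factor, we must choose
$\x^{c-\tau}(-\x')^{m-c+\tau}$ in the last product and $(\x')^{\deg-\tau}$
in the second factor. Since $|m-c+\tau|=|c|-|E|$, by \eqref{symmetry} the
coefficient equals
\[
(-1)^{|c|}\sum_\tau a_\tau^2\prod_v\binom{m_v}{c(v)-\tau_v}.
\]
The product of binomial coefficients is positive if $\tau$ satisfies
\eqref{box}, and is zero otherwise. So the sum is positive.
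\end{proof}

The second lemma lets us identify two copies of a subgraph, counting their
edges only once. One copy is rescaled before the identification, much as the
colors of a layer are shifted when one colors a Cartesian product.

\begin{lemma}[Merging]\label{lem-merge}
Let $\Gamma$ and $\Gamma'$ be vertex-disjoint subgraphs of a graph $K$, let
$v\mapsto v'$ be an isomorphism between them, and let $e(v)$ be the number
of edges $vv'$ in $K$. Form $K^\circ$ by deleting the edges of $\Gamma'$ and
all edges $vv'$, and then identifying each $v'$ with $v$, keeping multiple
edges. If $K^\circ$ is $c$-balanced, then $K$ is $\tilde c$-balanced, where
\[
\tilde c(v)=\tilde c(v')=c(v)+e(v)\quad\text{for }v\in V(\Gamma),
\]
and $\tilde c=c$ at all other vertices.
\end{lemma}

\begin{proof}
Write $\Phi_K=\Phi_\Gamma\Phi_{\Gamma'}R$. Let
$S=\mathbb R[x_v,y_v:v\in V(\Gamma)]$, let $I$ be the ideal $I_{c+e}$ of
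$S$, and put
\[
J=\{g\in S:\ g\Phi_\Gamma\in I\},\qquad A=S/J.
\]
Let $B$ be the polynomial ring in the variables of the vertices outside
$\Gamma\cup\Gamma'$, taken modulo its ideal $I_c$. Multiplication by
$\Phi_\Gamma$ is an injective linear map $A\to S/I$. Therefore
multiplication by $\Phi_\Gamma\Phi_{\Gamma'}$ is an injective map
\[
A\otimes A\otimes B\longrightarrow(S/I)\otimes(S/I)\otimes B,
\]
where tensor products are over $\mathbb R$ and the second factor carries the
variables of $\Gamma'$.

Suppose that $K$ is not $\tilde c$-balanced. Then $\Phi_K$ is zero on the
right, so $R=0$ in $A\otimes A\otimes B$.

For real $t\ne0$, multiplying all $x_v$ by $t$ preserves $I$ and multiplies
$\Phi_\Gamma$ by a non-zero constant. Hence it preserves $J$, and the
substitution $x_{v'}=tx_v$, $y_{v'}=y_v$ defines a ring homomorphism
$A\otimes A\otimes B\to A\otimes B$. It sends the factor of an edge $vv'$ to
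$\pm(t-1)x_vy_v$. So it sends $R$ to
\[
\pm(t-1)^{|e|}\,R_t\prod_v(x_vy_v)^{e(v)},
\]
where the polynomial $R_t$ depends polynomially on $t$, and
$\Phi_\Gamma R_1=\pm\Phi_{K^\circ}$. This image is zero in $A\otimes B$.
Thus for $t\ne0,1$ we have, in the polynomial ring of $K^\circ$,
\[
\Phi_\Gamma R_t\prod_v(x_vy_v)^{e(v)}\in I_{\tilde c},
\quad\text{that is,}\quad\Phi_\Gamma R_t\in I_c.
\]
Letting $t\to1$, we get $\Phi_{K^\circ}\in I_c$, a contradiction.
\end{proof}

\section{Cartesian product of a graph and a cycle}\label{sec-cycle}

Let $G$ be $c$-balanced, where $2c\geqslant\deg_G+2$. Denote by $P_k$ the
path on $k$ vertices. Lemma \ref{lem-double}, applied along an end layer,
shows that if $G\square P_k$ is $c$-balanced, then so is $G\square P_{2k}$.
Starting from $k=1$ and passing to subgraphs, we see that all the graphs
$G\square P_k$ are $c$-balanced.

Now apply Lemma \ref{lem-double} to $G\square P_k$ along both end layers. We
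obtain that $G\square C_{2k}$ is $c$-balanced for every $k\geqslant1$, where
$C_2$ means a double edge. The converse holds because $G$ is a subgraph of
the product. This proves (a).

Merging two adjacent layers of $G\square C_{2k+1}$ gives $G\square C_{2k}$,
with $e(v)=1$ for all $v$. So (b) follows from Lemma \ref{lem-merge}; in
fact, $c$ has to be increased on these two layers only. Taking constant $c$
gives the upper bounds for $\AT^\pm$. The lower bounds follow from
\eqref{necessary} and from passing to the subgraph $G$. The proof of
Theorem \ref{thm-main} is complete.

The loss in (b) cannot be avoided, however large $2c-\deg_G$ is.

\begin{proposition}
For every integer $r\geqslant1$ there is a graph $G$ with even degrees which
is $c$-balanced for $c=\deg_G/2+r$, while $G\square H$ is not $c$-balanced
for any non-bipartite graph $H$.
\end{proposition}

\begin{proof}
Take $K_{2r+3}$ and attach a pendant triangle at each of two vertices $a,b$.
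Measure the exponents from the central ones. In a monomial of the polynomial
of $K_{2r+3}$ they form a permutation of $-r-1,\ldots,r+1$, and for a
triangle they form a permutation of $-1,0,1$. A monomial of $F_G$ splits
uniquely into monomials of the three blocks, so nothing cancels. Condition
\eqref{box} holds exactly when the clique gives the values $\pm(r+1)$ to $a$
and $b$, and the triangles correct them to $\pm r$. Thus $G$ is
$c$-balanced, and every monomial of $\Phi_G$ outside $I_c$ contains
$x_a^{c(a)}$ or $y_a^{c(a)}$.

Suppose that a monomial of $\Phi_{G\square H}$ lies outside $I_c$. Write it
as a product of monomials of the layers and of terms of the remaining
factors. Color $u\in V(H)$ according to which of the two powers occurs in
the monomial of its layer. An edge $uw$ of $H$ contributes
$x_{(a,u)}y_{(a,w)}$ or $y_{(a,u)}x_{(a,w)}$, so $u$ and $w$ have different
colors.
\end{proof}

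A bound on the outdegrees alone is not enough for \eqref{formula}.

\begin{proposition}
There is a $6$-regular graph $G$ with $\AT(G)\leqslant5=\Delta(G)/2+2$ and
$\AT(G\square C_{2k})\geqslant6$ for all $k$.
\end{proposition}

\begin{proof}
Let $L$ be $K_7$ without the edges of a triangle. Take two copies of $L$ and
add a $6$-cycle alternating between the two independent triples. The
polynomial $F_G$ is antisymmetric in the other four variables of a copy of
$L$. They must have distinct exponents, which cannot all lie in $\{2,3,4\}$.
So $G$ is not $4$-balanced. Hence the central coefficient of the $8$-regular
graph $G\square C_{2k}$ vanishes, and $\AT(G\square C_{2k})\geqslant6$.

In $F_L$, give these four variables the exponents $1,2,3,4$. By the
Vandermonde formula for $K_7$, the coefficient is
\[
\pm\frac{\det(z_i^j)_{j=0,5,6}}{\det(z_i^j)_{j=0,1,2}},
\]
where $z_1,z_2,z_3$ are the variables of the triple. The quotient is the
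Schur polynomial $s_{(4,4)}$. It has non-negative coefficients and contains
$z_1^3z_2^3z_3^2$. After we change the signs of the variables of the second
triple, the factors of the $6$-cycle become sums, and no cancellation is
possible. Orienting the $6$-cycle cyclically, we get a monomial of $F_G$
with all exponents at most $4$.
\end{proof}

\section{Other second factors}

Here we prove the three parts of Theorem \ref{thm-other}.

\subsection{Coxeter groups}

We spread the property from one layer to all of them by reflections,
following the percolation argument that Conlon and Lee \cite{CL} used for
graph norms.

Let $W$ be the group, $\Sigma$ its set of simple reflections and $l$ the
length function. The edges of $H$ are the pairs $\{w,wt\}$ with
$t\in\Sigma$. For $s\in\Sigma$ put $W_s=\{w:l(sw)>l(w)\}$. The automorphism
$w\mapsto sw$ exchanges $W_s$ with its complement. By the exchange property
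\cite[Chapter 1]{BB}, every edge between these two sets has the form
$\{w,sw\}$.

Call $U\subset W$ \emph{good} if $G\square H[U]$ is $c$-balanced. If $U$ is
good, then by Lemma \ref{lem-double} and \eqref{necessary} so is
\[
U^s=(U\cap W_s)\cup s(U\cap W_s).
\]
Suppose that $U$ contains all elements of length at most $j$. Then so does
$U^s$. Moreover, $U^s$ contains all elements of length $j+1$ which lie in
$U$ or outside $W_s$. Every element of length $j+1$ lies outside some $W_s$.
So, applying the operation for each $s\in\Sigma$ in turn, we get a good set
containing all elements of length at most $j+1$. The identity element forms
a good set, hence $W$ is good. This proves (a).

\subsection{Graphs that split into two forests}

Call a graph \emph{doubled} if it can be obtained from $K_1$ by repeating
the following step: take two disjoint copies of the current graph and join
some vertices (possibly none) to their copies by single edges.

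Every forest of maximum degree at most $\ell$ is a subgraph of a doubled
graph of maximum degree at most $\ell$. Indeed, start from a root, and
repeatedly double along one edge, attached at a vertex of degree less than
$\ell$ nearest to the root. The resulting trees contain balls of any radius
of the $\ell$-regular tree (which is $K_1$ or $K_2$ for $\ell\leqslant1$).
Doubling without new edges then gives any number of copies of such a ball.

Thus, after adding vertices and edges inside the parts, we may assume that
both parts of $H$ induce doubled graphs of maximum degree at most $\ell$.
The number of edges between the parts is still at most
$\min_v(2c(v)-\deg_G(v))$. Let $d(u)$ be the degree of $u$ inside its own
part. We show by induction on $|V(H)|$ that, for every such $H$, the graph
$G\square H$ is balanced with respect to the function $c(v)+d(u)$.

If both parts are single vertices, this is Lemma \ref{lem-double}. Otherwise
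one part consists of two copies $D,D'$ of a doubled graph and of some edges
$uu'$. Apply Lemma \ref{lem-merge} to $\Gamma=G\square D$ and
$\Gamma'=G\square D'$. The merged graph is $G\square H^\circ$, where
$H^\circ$ has $D$ in place of this part and has the same number of edges
between the parts. Here $e(v,u)$ is $1$ if $uu'$ is an edge and $0$
otherwise, which is exactly the amount by which $d(u)$ has dropped. This
completes the induction and proves (b).

\subsection{A bipartite counterexample}

Let $H$ be the Folkman graph. Its parts are
$V_1=\{1,\ldots,5\}\times\{0,1\}$ and the set $V_2$ of two-element subsets
of $\{1,\ldots,5\}$, and $(j,\varepsilon)$ is adjacent to the subsets
containing $j$. It is connected and $4$-regular. Some two vertices of $V_1$
have the same neighbourhood, and no two vertices of $V_2$ do.

We work with Laurent polynomials and write $\CT$ for the constant term. For
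a graph with even degrees put $\hat F_G=F_G/\x^{\deg/2}$; this is
homogeneous of degree $0$. To \emph{truncate} in a variable is to delete the
monomials in which its exponent is outside $[-2,2]$. If no variables are
named, we truncate in all of them. Let $P^*$ be obtained from $P$ by
inverting the variables and conjugating the coefficients. Put
\[
N(\s)=\prod_{uw\in E(H)}(s_u+s_w)\prod_{u\in V(H)}s_u^{-2}.
\]
Then $N^*=N$, and $[\s^{-\eta}]N$ counts the orientations of $H$ with
indegrees $2+\eta_u$. For $P,Q$ in the variables $x_1,\ldots,x_n$, take a
copy $\x^u$ of these variables for each $u\in V(H)$ and define
\[
Z(P,Q)=\CT\prod_{u\in V_1}P(\x^u)\prod_{w\in V_2}Q(\x^w)
\prod_{j=1}^nN\big((x_j^u)_{u\in V(H)}\big).
\]
This number depends only on the truncations of $P$ and $Q$, and it is
multiplicative over disjoint sets of variables. Changing the signs of $\x^w$
for $w\in V_2$, we see that the central coefficient of $F_{G\square H}$ is
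$\pm Z(\hat F_G,\hat F_G)$.

Call $P$ \emph{admissible} if it is non-zero, has integer coefficients, is
homogeneous of degree $0$, equals its own truncation, and satisfies $P^*=P$.

\begin{lemma}\label{lem-zero}
There is an admissible $P$ with $Z(P,P)=0$.
\end{lemma}

\begin{proof}
Write $\langle P\rangle=Z(P,P^*)$. Its complex conjugate is $Z(P^*,P)$. All
sums over $j$ in Steps 1--3 run from $-2$ to $2$.

\emph{Step 1: a non-real value.} Let $p=\sum p_jx^j$ and $q=\sum q_jx^j$.
The coefficient of $p_2^2p_{-2}^8q_0^4q_2^6$ in $Z(p,q)$ counts the
orientations in which $V_1$ consists of eight sources and of two sinks with
the same neighbourhood. So it is positive, while the same coefficient in
$Z(q,p)$ is zero. Consequently $Z(p,p^*)-Z(p^*,p)$ is a non-zero polynomial
in the real and imaginary parts of the $p_j$. Choose $p_j\in\mathbb Z[i]$
with $\langle p\rangle\notin\mathbb R$, and then $k$ with
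$\operatorname{Re}(\langle p\rangle^k)<0$. Let $P_1=p(x_1)\cdots p(x_k)$,
multiplied by $x_{k+1}^2$ if $k$ is even. Then $P_1$ has an odd number of
variables, and $\operatorname{Re}\langle P_1\rangle<0$ because
$\langle x^2\rangle=1$.

\emph{Step 2: integer coefficients.} For a new variable $y$ put
$g=\sum(iy)^j$ and $P_2=gP_1+\bar g\bar P_1$, where the bar conjugates the
coefficients. Then $P_2$ has integer coefficients. Note that $g^*=g$ and
$\bar g^*=\bar g$. Expand $\langle P_2\rangle$ by choosing one of the two
summands at each vertex of $H$. The variables $y^u$ contribute the value of
$N$ at the point with coordinates $\mp i$, the signs recording the choices.
This value is zero if two adjacent vertices make different choices, and is
$2^{40}$ if all choices agree. Hence
$\langle P_2\rangle=2^{41}\operatorname{Re}\langle P_1\rangle<0$.

\emph{Step 3: homogeneity.} For an even $M$ and new variables
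$z_1,\ldots,z_M$, let $P_3$ be the homogeneous part of degree $0$ of
$P_2\prod_{m=1}^M\sum_jz_m^j$. Let $b_\eta$ be the contribution to
$\langle P_2\rangle$ of the terms in which the monomial chosen at each
vertex $u$ has degree $\eta_u$. Then $b_\eta=0$ unless $|\eta|=0$, and
\[
\langle P_2\rangle=\sum_\eta b_\eta,\qquad
\langle P_3\rangle=\sum_\eta b_\eta\,[\s^\eta]N^M.
\]
On the torus $|s_u|=1$ the function $N$ is real, and $|N|$ is maximal
exactly when all $s_u$ are equal. So the probability measures with densities
proportional to $N^M$ concentrate near this circle, on which $\s^\eta=1$
whenever $|\eta|=0$. For such $\eta$ it follows that
$[\s^\eta]N^M/\CT N^M\to1$. Thus for large even $M$ we have
$\langle P_3\rangle=-a$, where $a$ is a positive integer.

\emph{Step 4: cancellation.} The number of variables of $P_3$ is even. Put
$R_0=P_3$, and let $R_1=\ldots=R_a$ be a monomial of degree $0$ in the same
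variables with all exponents $\pm2$. Then $\langle R_1\rangle=1$. In
sufficiently many new variables, choose distinct monomials
$\lambda_0,\ldots,\lambda_a$ of degree $0$ with all exponents $\pm2$, no two
of them mutually inverse. The polynomial
\[
P=\sum_{m=0}^a\left(\lambda_mR_m+\lambda_m^{-1}R_m^*\right)
\]
is admissible. In $Z(P,P)$, each new variable requires an orientation
consisting of sources and sinks. So adjacent vertices must choose mutually
inverse monomials $\lambda_m^{\pm1}$. As $H$ is connected,
$Z(P,P)=2\sum_m\langle R_m\rangle=0$.
\end{proof}

It remains to realize $P$ by a graph. We use cliques whose exponents are
forced by antisymmetry; Sikora \cite{Sikora} eliminates the variables of a
clique in a similar way in his work on joins.

\begin{lemma}\label{lem-realize}
For every admissible $P(x_1,\ldots,x_n)$, $n\geqslant2$, there is a simple
graph $G$ with even degrees such that the truncation of $\hat F_G$ is $PQ$,
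where $Q$ is a non-zero Laurent polynomial in the remaining variables.
\end{lemma}

\begin{proof}
A \emph{gadget} for a Laurent polynomial $f$ is a simple graph with even
degrees and with the following two properties. The variables of $f$
correspond to \emph{terminal} vertices, at pairwise distance at least $3$.
The truncation of $\hat F$ in the other variables is $f$ times a non-zero
Laurent polynomial in those variables. Call $f$ \emph{realizable} if it has
a gadget.

Realizability is preserved by non-zero rational multiples, by products (glue
the gadgets along the terminals), and by identification of variables. If all
exponents in $f$ are divisible by $3$, it is also preserved by taking the
constant term in one variable: make that vertex non-terminal.

Consider $K_7$ with two marked vertices $a,b$, and put $t=x_a/x_b$. By the
Vandermonde formula, the truncation of $\hat F_{K_7}$ in the five other
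variables $z_m$ is
\begin{equation}\label{K7}
\pm(t^3-t^{-3})\det(z_m^j)_{-2\leqslant j\leqslant2}.
\end{equation}
Hence a chain of $k\geqslant3$ such cliques, glued at marked vertices, is a
gadget for $t^3+(-1)^kt^{-3}$, where $t$ is now the ratio of the two end
variables.

Below, $X_j,Y_j,U,U'$ denote cubes of variables, and
$[\mu]_\pm=\mu\pm\mu^{-1}$ for a monomial $\mu$. We have realized
$[X_1/Y_1]_\pm$, and therefore their product $[X_1^2/Y_1^2]_-$. Next,
\begin{gather*}
[X_1X_2/(Y_1Y_2)]_-=\CT_{U,U'}
[X_1/U]_+[X_2/U]_+[U^2/U'^2]_-[U'/Y_1]_+[U'/Y_2]_+,\\
[\mu\nu]_{\varepsilon\delta}=\CT_U[\mu/U]_\varepsilon[\nu U]_\delta
\qquad(\mu,\nu\text{ not involving }U).
\end{gather*}
By induction, $[X_1\cdots X_k/(Y_1\cdots Y_k)]_\pm$ is realizable for all
$k$. Identifying variables, we realize $[\mu]_\pm$ for every monomial $\mu$
of degree $0$ in cubes. For such monomials $B_1,\ldots,B_k$ and signs
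$\varepsilon_1,\ldots,\varepsilon_k$, put $B=\prod B_j$,
$\varepsilon=\prod\varepsilon_j$ and $T=U/X_1$, with $U$ new. Then
\[
\CT_U\,[B^{-1}T^{2-k}]_\varepsilon\prod_{j=1}^k[B_jT]_{\varepsilon_j}
=\sum_{j=1}^k\varepsilon_j\left(B_j^2+B_j^{-2}\right).
\]
Put $t_j=x_j/x_n$. We conclude that every non-zero
$S\in\mathbb Q[t_1^{\pm6},\ldots,t_{n-1}^{\pm6}]$ with $S^*=S$ is
realizable.

To a gadget for $S$ attach, for each $j<n$, six copies of $K_7$ with the
edge $ab$ deleted, gluing $a$ to the terminal $j$ and $b$ to the terminal
$n$. The resulting graph $G$ is simple and has even degrees. By \eqref{K7},
the truncation of $\hat F_G$ in the non-terminal variables is
\[
Q\cdot S\prod_{j<n}h(t_j),\qquad h(t)=t^{-15}(1+t+\ldots+t^5)^6,
\]
where $Q\ne0$ involves only those variables.

The truncations of $t^{6m}h(t)$, $m\in\mathbb Z$, span the whole space
spanned by $t^{-2},\ldots,t^2$. Otherwise there is a non-zero $g$ in this
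space with $\CT t^{6m}g(t)h(t)=0$ for all $m$, that is,
\[
\sum_{\omega^6=1}g(\omega t)h(\omega t)=0.
\]
For $\omega\ne1$ the function $h(\omega t)$ has a zero of order $6$ at
$t=1$, while $h(1)\ne0$. So $g$ has a zero of order at least $6$ at $1$.
This is impossible, since $t^2g$ is a polynomial of degree at most $4$.

Now $P$ is a Laurent polynomial in $t_1,\ldots,t_{n-1}$ with exponents in
$[-2,2]$. So we can choose $S\in\mathbb Q[t_1^{\pm6},\ldots,t_{n-1}^{\pm6}]$
such that the truncation of $S\prod h(t_j)$ in $x_1,\ldots,x_{n-1}$ is $P$.
Further truncation in $x_n$ does not change $P$. Since $P^*=P$ and $h^*=h$,
we may replace $S$ by $(S+S^*)/2$, which is realizable.
\end{proof}

Take $P$ from Lemma \ref{lem-zero} and $G$ from Lemma \ref{lem-realize}.
Since $PQ\ne0$, the graph $G$ is $c$-balanced for $c=\deg_G/2+2$. For
$G\square H$, only the central monomial satisfies \eqref{box}, and its
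coefficient is $\pm Z(P,P)Z(Q,Q)=0$. This proves (c).

\section{Applications}

\subsection{Products of cycles of any lengths}

Theorem \ref{thm-tori} is the case $G=K_1$ of the following statement.

\begin{proposition}\label{prop-tori}
Let $G$ be a $2d$-regular graph with a non-zero almost central coefficient,
and let $T=G\square C_{m_1}\square\ldots\square C_{m_n}$, $n\geqslant1$.
Then
\[
d+n+1\leqslant\AT(T)\leqslant d+n+2.
\]
The lower bound is attained if some $m_i$ is even, and the upper bound is
attained if $|V(T)|$ is odd.
\end{proposition}

\begin{proof}
The graph $T$ is $2(d+n)$-regular. So $\AT(T)\geqslant d+n+1$, with equality
exactly when the central coefficient is non-zero.

The graph $G$ is $(d+1)$-balanced. By Theorem \ref{thm-main} and induction,
its product with any $j$ cycles is $(d+j+1)$-balanced. For $j=n$ this gives
the upper bound. If some cycle is even, multiply by it last. Then part (a)
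of Theorem \ref{thm-main} shows that $T$ is $(d+n)$-balanced.

Finally, consider the reflection $j\mapsto-j$ of the last cycle. It permutes
the layers and fixes the central monomial. It also permutes the $|V(T)|$
factors $x_{(v,j+1)}-x_{(v,j)}$ and changes the sign of each. If $|V(T)|$ is
odd, it sends $F_T$ to $-F_T$, so the central coefficient vanishes.
\end{proof}

For example, let $G=C_m^p$ be the $p$-th power of a cycle, where $m>2p$ and
either $p+1$ divides $m$ or $m\geqslant p(p+1)$. It is shown in \cite{PG},
using \cite{PW}, that $G$ has a non-zero almost central coefficient. So
Proposition \ref{prop-tori} applies with $d=p$.

\subsection{Products of graphs of small degree}

\begin{proposition}
Let $H_1,\ldots,H_n$ be connected simple graphs of maximum degree at most
$4$, other than $K_5$, each with at most $M$ edges. Then
$G=H_1\square\ldots\square H_n$ satisfies
\[
\AT(G)\leqslant\left\lceil\frac{\Delta(G)+M}2\right\rceil+1.
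\]
In particular, if $H$ is a fixed $d$-regular graph of this kind, then its
$n$-th Cartesian power has Alon--Tarsi number $dn/2+O(1)$.
\end{proposition}

\begin{proof}
The vertices of $H_j$ can be split into two parts inducing forests of
maximum degree at most $\lfloor\Delta(H_j)/2\rfloor$. For
$\Delta(H_j)\leqslant3$ take a maximum cut. For $\Delta(H_j)=4$ this is a
theorem of Matsumoto \cite{Matsumoto}: the vertices of a connected graph of
maximum degree $4$, other than $K_5$, can be split into two sets inducing
disjoint unions of paths.

Put $G_0=K_1$, $G_j=G_{j-1}\square H_j$ and
$c_j=\lceil(\Delta(G_j)+M)/2\rceil$. Since
$c_{j-1}+\lfloor\Delta(H_j)/2\rfloor\leqslant c_j$,
Theorem \ref{thm-other}(b) shows by induction that $G_j$ is $c_j$-balanced.
For the last assertion, note that a $dn$-regular graph has Alon--Tarsi
number at least $dn/2+1$.
\end{proof}

We do not know whether the same asymptotic formula holds for every regular
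graph $H$, for instance for $K_5$.

\subsection{Arbitrary coefficients}

\begin{corollary}
If $[\x^\tau]F_G\ne0$, then $G\square C_{2k}$ is $f$-choosable for
\[
f(v)=1+\max\left(\tau_v,\ \deg_G(v)-\tau_v,\
\left\lceil\frac{\deg_G(v)}2\right\rceil+1\right).
\]
Also, $\AT(G\square C_{2k})\leqslant\Delta(G)+1$ whenever
$\Delta(G)\geqslant2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-main}(a) with $c=f-1$ and with $c=\Delta(G)$.
\end{proof}

In \cite{PG} the first bound needs an extra color at certain vertices, and
the second is proved when disjoint cycles cover the vertices of maximum
degree.

\end{document}
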